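\documentclass[10pt, a4paper, twoside]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\it Remark}
\newtheorem*{not*}{\bf Notation}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\G{\mathbb{G}}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ord}{ord}

\subjclass[2010]{14C25, 14C30, 14M22}
\keywords{Regular homomorphisms, Abel-Jacobi map, coniveau filtration}
\title[The Walker isogeny on products and on unirational varieties]
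{The Walker isogeny on products with elliptic curves and on unirational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The kernel of the Walker isogeny obstructs the universality of the Abel-Jacobi map.
We compute it in every codimension for the product of an arbitrary variety with a very general elliptic curve.
This removes the hypothesis on $0$-cycles from a theorem of Suzuki, and we show that the elliptic curve cannot be taken arbitrary.
We then construct a $4$-fold and a unirational $5$-fold, both defined over $\Q$, whose Abel-Jacobi maps in codimension $3$ are not universal.
With a recent theorem of Hu and Wu, this determines the dimensions and codimensions in which universality holds for all rationally connected varieties.
\end{abstract}

\maketitle

\section{introduction}
Let $V$ be a smooth complex projective variety, and let $A^{p}(V)\subset CH^{p}(V)$ consist of the algebraically trivial classes.
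A homomorphism from $A^{p}(V)$ to an Abelian variety is {\it regular} if its composition with $s\mapsto \Gamma_{*}(s-s_{0})$ is a morphism, for every pointed smooth connected projective variety $(S,s_{0})$ and every $\Gamma\in CH^{p}(S\times V)$.
The basic example is the Abel-Jacobi map $\psi^{p}$ onto the algebraic part $J^{p}_{a}(V)$ of the intermediate Jacobian.
Murre \cite[Section 7]{M2} asked whether $\psi^{p}$ is {\it universal}, meaning that all regular homomorphisms factor through it.
The answer is yes for $p=1,2,\dim V$ \cite{M1}.

An obstruction comes from the work of Walker \cite{W}, who constructed a commutative triangle
\[
\xymatrix{
 &J(N^{p-1}H^{2p-1}(V))\ar[d]^-{\pi^{p}}\\
 A^{p}(V)\ar[ur]^-{\widetilde{\psi}^{p}}\ar[r]_-{\psi^{p}}& J^{p}_{a}(V)
}
\]
in which $N^{\bullet}$ is the coniveau filtration on integral cohomology, $\widetilde{\psi}^{p}$ is surjective and regular, and $\pi^{p}$ is an isogeny. We write
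\[
K^{p}(V)=\Ker(\pi^{p})=\left(H^{2p-1}(V)/(N^{p-1}H^{2p-1}(V)+\tors)\right)_{\tors}.
\]
If $K^{p}(V)\neq 0$, then $\psi^{p}$ is not universal.
Suzuki \cite[Theorem 1.1, Corollary 2.3]{S} proved that $\widetilde{\psi}^{p}$ is universal when $p\in\{3,\dim V-1\}$ and $CH_{0}(V)$ is supported in dimension at most $3$.
In that case $\psi^{p}$ is universal if and only if $K^{p}(V)=0$.

The main theorem of \cite{S} relates this obstruction to the group
\[
\overline{Z}^{2p}(X)=Hdg^{2p}(X,\Z)/(H^{2p}_{\alg}(X)+\tors),
\]
which has non-zero torsion exactly when the algebraic classes form a non-primitive sublattice of the Hodge classes modulo torsion.
It says that if $CH_{0}(X)$ is supported on a surface and $\overline{Z}^{4}(X)_{\tors}\neq 0$, then $K^{3}(X\times E)\neq 0$ for some elliptic curve $E$ \cite[Theorem 1.3]{S}.
There is a counterpart for $1$-cycles under the same hypothesis on $CH_{0}(X)$ \cite[Theorem 3.3]{S}.
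Ottem and Suzuki \cite{OS} applied the theorem to a pencil of Enriques surfaces and so answered Murre's question in the negative.
The elliptic curve in their example has transcendental $j$-invariant.

Our first result needs no hypothesis on $0$-cycles, holds in all codimensions, and determines the whole kernel.

\begin{thm}\label{tA}
Let $X$ be a smooth projective variety, defined over an algebraically closed subfield $k\subset\C$, and let $E$ be an elliptic curve with $j(E)\notin k$.
Then for every $p\geq 1$,
\begin{multline*}
N^{p}H^{2p+1}(X\times E)=N^{p}H^{2p+1}(X)\oplus \left(H^{2p}_{\alg}(X)\otimes H^{1}(E)\right)\\
\oplus \left(N^{p-1}H^{2p-1}(X)\otimes H^{2}(E)\right),
\end{multline*}
and consequently
\[
K^{p+1}(X\times E)\cong K^{p+1}(X)\oplus\left(\overline{Z}^{2p}(X)_{\tors}\otimes H^{1}(E)\right)\oplus K^{p}(X).
\]
In particular, if $\overline{Z}^{2p}(X)_{\tors}\neq 0$, then $\psi^{p+1}$ is not universal on $X\times E$.
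\end{thm}

For a $3$-fold $X$ the formula reads $K^{3}(X\times E)\cong\overline{Z}^{4}(X)^{\oplus 2}$.
Thus the converse of Suzuki's theorem holds for $3$-folds and such curves $E$. Moreover, Koll\'ar's hypersurfaces \cite{K} give $4$-folds on which $K^{3}$ has elements of any prescribed order.
The theorem also applies to the non-algebraic classes of Engel, de Gaay Fortman and Schreieder \cite{EGS}:

\begin{cor}\label{cA}
On a very general principally polarized Abelian variety of dimension $g\geq 5$, the map $\psi^{p}$ is universal if and only if $p\in\{1,2,g\}$, where $1\leq p\leq g$.
\end{cor}

One may ask whether $\overline{Z}^{4}(X)_{\tors}\neq 0$ forces $K^{3}(X\times E)\neq 0$ for all $E$.
It does not, and no single elliptic curve works for all $X$:

\begin{thm}\label{tB}
For every elliptic curve $E$ there is a smooth projective $3$-fold $X$ with $\overline{Z}^{4}(X)_{\tors}\neq 0$ and $K^{3}(X\times E)=0$.
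\end{thm}

Here we only assert that $\pi^{3}$ is an isomorphism; we do not know whether $\psi^{3}$ is universal on these products.
For a well-chosen $3$-fold, on the other hand, every elliptic curve works.
This leads to counterexamples to Murre's question over $\Q$, and to unirational ones.

\begin{thm}\label{tC}
There are a smooth projective $3$-fold $T$ and a smooth projective unirational $4$-fold $Y$ with an involution $\iota$, all defined over $\Q$, with the following property.
Let $E$ be any elliptic curve over a subfield $k\subset \C$, and let $W$ be the quotient by $(\iota,-1)$ of the blow-up of $Y\times E$ along the fixed locus.
Then $W$ is a smooth projective $5$-fold, unirational over $k$, and
\[
K^{3}(T\times E)\neq 0,\qquad K^{3}(W)\neq 0.
\]
On both $T\times E$ and $W$, the Walker map $\widetilde{\psi}^{3}$ is universal and the Abel-Jacobi map $\psi^{3}$ is not.
\end{thm}

The dimension $4$ is the least possible by Murre's theorem.
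The dimension $5$ is the least possible among rationally connected varieties, and in fact we obtain the whole range:

\begin{cor}\label{cC}
For $1\leq p\leq d$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\psi^{p}$ is universal on every smooth projective rationally connected $d$-fold;
\item[(ii)] $\psi^{p}$ is universal on every smooth projective unirational $d$-fold defined over $\Q$;
\item[(iii)] $p\in\{1,2,d-1,d\}$.
\end{enumerate}
\end{cor}

The positive statement for $p=d-1$ comes from the recent preprint of Hu and Wu \cite{HW}, which we use nowhere else.
For comparison, $\psi^{3}$ is universal on all stably rational varieties \cite[Section 4]{S}.

Section $2$ proves Theorem \ref{tA} and Corollary \ref{cA} by the degeneration method of Gabber \cite{G}. This method was applied to the examples of Benoist and Ottem \cite{BeO} by Colliot-Th\'el\`ene \cite{C}, and was extended by Kok \cite{Ko}.
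Section $3$ proves Theorem \ref{tB} with a variant of Koll\'ar's specialization argument.
Section $4$ constructs $Y$ and $T$. The first is a conic bundle in the tradition of \cite{CO} and \cite{Sc1}, and the second is modeled on the Kummer $3$-folds studied by Diaz \cite{D}.
The key point is that $T$ maps to $Y$, which lets us show that an unramified class on $Y\times E$ is not represented by a global class.
Section $5$ deduces Theorem \ref{tC} and Corollary \ref{cC}.

Cohomology and Chow groups are always those of the varieties over $\C$.

\begin{not*}
We write $H^{i}(V)$ for $H^{i}(V,\Z)$ and suppress Tate twists.
A class lies in $N^{c}H^{i}(V,\Lambda)$ if it vanishes off a closed subset of codimension at least $c$.
By purity, $N^{p}H^{2p}(V,\Lambda)$ is spanned by cycle classes.
We put $H^{i}_{\nr}(V,\Lambda)=H^{0}(V,\mathcal{H}^{i}(\Lambda))$. By \cite{BO}, this is the group of classes at the generic point with no residue along any divisor.
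Symbols $(a_{1},\dots,a_{i})$ have coefficients in $\Z/2$. We also view them with coefficients in $\Q/\Z$, through $\Z/2\subset\Q/\Z$.
\end{not*}

\section{The coniveau filtration on a product with an elliptic curve}

\begin{lem}\label{l1}
For any smooth projective $X$ and any elliptic curve $E$,
\[
N^{p}H^{2p+1}(X\times E)=N^{p}H^{2p+1}(X)\oplus N'\oplus \left(N^{p-1}H^{2p-1}(X)\otimes H^{2}(E)\right),
\]
where $H^{2p}_{\alg}(X)\otimes H^{1}(E)\subset N'\subset H^{2p}(X)\otimes H^{1}(E)$.
\end{lem}
\begin{proof}
The two outer summands and $H^{2p}_{\alg}(X)\otimes H^{1}(E)$ clearly have coniveau at least $p$.
Let $\xi=\xi_{0}+\xi_{1}+\xi_{2}\otimes[\mathrm{pt}]$ be the K\"unneth decomposition of a class supported in codimension $p$.
Restriction to a general fiber $X\times\{e\}$ gives $\xi_{0}\in N^{p}$, and push-forward to $X$ gives $\xi_{2}\in N^{p-1}$.
Hence $\xi_{1}\in N^{p}$ as well.
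\end{proof}

The next lemma is a class-by-class version of a result in \cite[Section 5]{Ko}, and its proof follows \cite{G} and \cite{C}.

\begin{lem}\label{l2}
Let $X$ and $E$ be as in Theorem \ref{tA}, and let $a,b$ be a basis of $H^{1}(E,\Z/n)$.
If $\alpha,\beta\in H^{i}(X,\Z/n)$ and $\alpha\otimes a+\beta\otimes b\in N^{c}H^{i+1}(X\times E,\Z/n)$, then $\alpha,\beta\in N^{c}H^{i}(X,\Z/n)$.
\end{lem}
\begin{proof}
We use \'etale cohomology, and we may assume that $k$ is countable.
Let $M$ be the group of classes of coniveau at least $c$ in $H^{i}(X,\Z/n)\otimes H^{1}(E,\Z/n)$.
Choose a model of $E$ over $k(j(E))$.
The automorphisms of $\C$ over this field preserve $M$ and act trivially on $H^{i}(X,\Z/n)$.
Since the modular curve of full level $n$ is connected, their image in the automorphism group of $H^{1}(E,\Z/n)$ generates $SL_{2}(\Z/n)$ together with $-1$.
Hence $M$ is stable under $SL_{2}(\Z/n)$.
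It is therefore enough to find one surjective linear form $\delta\colon H^{1}(E,\Z/n)\rightarrow\Z/n$ with $(1\otimes\delta)(M)\subset N^{c}H^{i}(X,\Z/n)$.

Let $\Omega$ be an algebraic closure of $\C((q))$.
There is an isomorphism of fields $\C\cong\Omega$ over $k$ which sends $j(E)$ to the $j$-invariant of the Tate curve $E_{q}$.
It identifies $X\times E$ with $X_{\Omega}\times_{\Omega}E_{q}$, and it induces the canonical isomorphism $H^{i}(X,\Z/n)\cong H^{i}(X_{\Omega},\Z/n)$.

Let $m$ be a multiple of $n$ and put $s=q^{1/m}$. Let $\E$ be the N\'eron model of $E_{q}$ over $\C[[s]]$, with identity component $\E^{0}$.
The special fiber of $\E^{0}$ is $\G_{m}$.
Multiplication by $n$ makes $[n]^{-1}\E^{0}$ an \'etale torsor over $\E^{0}$ under the constant group $E_{q}[n]$.
So every class in $H^{1}(E_{q},\Z/n)=\Hom(E_{q}[n],\Z/n)$ extends to $\E^{0}$.
Restriction to the special fiber gives a surjection
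\[
\delta\colon \Hom(E_{q}[n],\Z/n)\rightarrow\Hom(\mu_{n},\Z/n)=H^{1}(\G_{m},\Z/n)=\Z/n,
\]
where the generator on the right is the class $(x)$ of the coordinate.

A class $\xi\in M$ thus extends to a class $\Xi$ on $X\times\E^{0}$.
After replacing $m$ by a multiple, $\Xi$ vanishes on the generic fiber off a closed subset $Z$ of codimension at least $c$.
The closure of $Z$ meets the special fiber $X\times\G_{m}$ in a subset $Z_{0}$ of codimension at least $c$.
Off $Z_{0}$, the restriction of $\Xi$ to the special fiber is, up to sign, the residue of $(s)\cup\Xi$, so it is zero.
This restriction is $(1\otimes\delta)(\xi)\cup(x)$.
Finally, the closure of $Z_{0}$ in $X\times\mathbb{A}^{1}$ meets $X\times\{0\}$ in a subset of codimension at least $c$ in $X$.
Taking the residue along $X\times \{0\}$, we find that $(1\otimes\delta)(\xi)$ vanishes off this subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
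Let $a,b$ be a basis of $H^{1}(E)$, and let $\alpha\otimes a+\beta\otimes b$ belong to the group $N'$ of Lemma \ref{l1}.
By Lemma \ref{l2}, the reductions of $\alpha$ and $\beta$ modulo $n$ are cycle classes. Thus $\alpha,\beta\in H^{2p}_{\alg}(X)+nH^{2p}(X)$ for every $n\geq 1$.
Since $H^{2p}(X)/H^{2p}_{\alg}(X)$ is finitely generated, $\alpha$ and $\beta$ are algebraic.
This proves the first formula.
The second follows, because a class with an algebraic non-zero multiple is a Hodge class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cA}]
The cases $p=1,2,g$ are known, so let $3\leq p\leq g-1$ and put $c=p-1$.
For a principally polarized Abelian variety $(A,\theta)$, set
\[
\Lambda_{A}=(\theta^{c}/c!)\cup H^{1}(A)\subset H^{2p-1}(A).
\]
We have $c!\,\Lambda_{A}\subset N^{c}$, so $K^{p}(A)=0$ implies $\Lambda_{A}\subset N^{c}$.
The groups $\Lambda_{A}$ form a local system, and being supported in codimension $c$ is preserved under specialization.
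By the usual Hilbert scheme argument, the locus where $\Lambda_{A}\subset N^{c}$ is a countable union of closed subvarieties of the moduli space.
It suffices to find one point outside it.

Let $(A',\theta')$ be very general of dimension $g-1\geq 4$.
As $2\leq c\leq \dim A'-1$, the class $\theta'^{c}/c!$ is not algebraic \cite[Theorem 1.1]{EGS}.
For $A=A'\times E$, the group $\Lambda_{A}$ contains $(\theta'^{c}/c!)\otimes H^{1}(E)$.
When $E$ is very general, this is not contained in $N^{c}$ by Theorem \ref{tA}.
\end{proof}

\begin{rem}
The obstruction vanishes for a very general $A$ of dimension $4$.
Indeed, $N^{2}H^{5}(A,\Q)=\theta^{2}\cup H^{1}(A,\Q)$, and an integral class in this space is the push-forward of some $\xi\in H^{3}(\Theta)$ on the theta divisor, by the Lefschetz theorem.
The kernel of $H^{3}(\Theta,\Q)\rightarrow H^{5}(A,\Q)$ has coniveau $1$ by a theorem of Izadi and van Straten \cite{IS}, so a multiple of $\xi$ lies in $N^{1}H^{3}(\Theta)$.
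This subgroup is saturated \cite[Theorem 3.1]{CTV}, hence $K^{3}(A)=0$.
\end{rem}

\section{Classes of Koll\'ar type and special elliptic curves}
Fix an elliptic curve $E$ and a basis $e_{1},e_{2}$ of $H_{1}(E)$.
Choose a prime $l\geq 7$ such that $\End(E)/l$ is a field.
For $i=1,2$, let $\rho_{i}\colon E\rightarrow E_{i}$ be the quotient by the subgroup generated by $e_{i}/l$. Put $S_{i}=E\times E_{i}$, with first projection $f_{i}\colon S_{i}\rightarrow E$.
Let $F,F'$ be the classes of the two factors of $S_{i}$. For $\sigma\in\Hom(E,E_{i})$, let $D_{\sigma}$ be the component in $H_{1}(E)\otimes H_{1}(E_{i})$ of the graph of $\sigma$.
For $m\geq 1$, choose a line bundle $L_{i}$ on $S_{i}$ of class $lm(F+F')+D_{\rho_{i}}$.

\begin{lem}\label{l3}
The degree of $L_{i}$ on every curve is divisible by $l$, and there is $\zeta_{i}\in H_{3}(S_{i})$ with $f_{i*}(c_{1}(L_{i})\cap\zeta_{i})=e_{i}$.
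\end{lem}
\begin{proof}
The N\'eron-Severi group of $S_{i}$ is spanned by $F$, $F'$ and the $D_{\sigma}$. We have $D_{\sigma}\cdot F=D_{\sigma}\cdot F'=0$ and $D_{\rho_{i}}\cdot D_{\sigma}=-\tr(\widehat{\rho}_{i}\sigma)$, where $\widehat{\rho}_{i}$ is the dual isogeny.
The endomorphism $\widehat{\rho}_{i}\sigma$ has degree divisible by $l$, so it is zero in the field $\End(E)/l$.
The first assertion follows.

Up to sign, $D_{\rho_{1}}=e_{1}\otimes\rho_{1*}e_{2}-e_{2}\otimes\rho_{1*}e_{1}$, and $\rho_{1*}e_{1}/l$, $\rho_{1*}e_{2}$ form a basis of $H_{1}(E_{1})$.
Take $\theta\in H^{1}(E_{1})$ with values $0$ and $1$ on this basis.
The cap products of $\theta$ with $F$ and $F'$ are killed by $f_{1*}$, while its cap product with $D_{\rho_{1}}$ is $\pm e_{1}$.
So the Poincar\'e dual of the pull-back of $\pm\theta$ serves as $\zeta_{1}$.
The case $i=2$ is symmetric.
\end{proof}

\begin{lem}\label{l4}
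For $m$ large, there is a smooth hypersurface $V\subset\P^{6}$ containing disjoint copies of $S_{1}$ and $S_{2}$, such that $\O(1)|_{S_{i}}=L_{i}$ and every curve on $V$ has degree divisible by $l$.
\end{lem}
\begin{proof}
On the $5$-fold $B=S_{1}\times S_{2}\times\P^{1}$, consider $L=L_{1}\boxtimes L_{2}\boxtimes\O(lm)$.
Its degree on every curve is divisible by $l$.
For $m$ large, $L$ is very ample and any seven distinct points impose independent conditions on its sections.
Seven general sections define a finite morphism $\nu\colon B\rightarrow\P^{6}$, which embeds the surface
\[
S=(S_{1}\times\{0\}\times\{0\})\sqcup(\{0\}\times S_{2}\times\{\infty\}).
\]
The $7\times 7$ matrices of rank at most $1$ have codimension $36>\dim B^{7}$, so the fibers of $\nu$ have at most six points.
Each curve in $\nu(B)$ is therefore covered with degree at most $6<l$ by a curve in $B$, and so its degree is divisible by $l$.

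The hypersurface $\nu_{*}[B]$ contains $\nu(S)$ and has degree $N=L^{5}>\deg \nu(S)$.
A smooth variety is cut out scheme-theoretically by hypersurfaces of its own degree, so $\mathcal{I}_{\nu(S)}(N)$ is globally generated.
The conormal bundle of $\nu(S)$ has rank $4>2$. Hence a general member of $|\mathcal{I}_{\nu(S)}(N)|$ is smooth along $\nu(S)$, and it is smooth elsewhere by Bertini's theorem.
Let $V$ be a very general member.
As in \cite{K}, every curve on $V$ specializes to a $1$-cycle of the same degree on $\nu(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Let $V'$ be the blow-up of $V$ along $S_{1}\sqcup S_{2}$. The exceptional divisors $P_{i}$ are $\P^{2}$-bundles over $S_{i}$. Let $H$ be the pull-back of the hyperplane class.
For $r$ large, let $X\subset V'$ be the intersection of two general members of $|rH-P_{1}-P_{2}|$.
By the Lefschetz theorem, $H_{1}(X)=0$ and $H_{2}(X)=H_{2}(V')\cong\Z^{3}$.
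Intersection with $H$ gives a surjection $\deg\colon H_{2}(X)\rightarrow\Z$. Its kernel is spanned by the classes $\lambda_{i}$ of lines in the fibers of $P_{i}\rightarrow S_{i}$.

The smooth surface $S_{i}'=X\cap P_{i}$ is birational to $S_{i}$.
It is defined by two sections of the rank $3$ bundle $\mathcal{N}^{\vee}_{S_{i}/V}(r)$, whose second Chern class is non-zero for $r$ large.
These sections are thus dependent somewhere, so $S_{i}'$ contains a line of class $\lambda_{i}$.
It follows from Lemma \ref{l4} that $\overline{Z}^{4}(X)$ is finite cyclic of order divisible by $l$.

Identify $H^{4}(X)\otimes H^{1}(E)$ with $H_{2}(X)\otimes H_{1}(E)$, and consider its subgroup $N'$ from Lemma \ref{l1}, for $p=2$.
It contains $\lambda_{i}\otimes H_{1}(E)$.
Now embed $S_{i}'$ in $X\times E$ as the graph of $f_{i}$, and push forward $\zeta_{i}\in H_{3}(S_{i})=H_{3}(S_{i}')$.
The resulting class is supported on a surface, so its middle K\"unneth component lies in $N'$.
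By Lemma \ref{l3}, the image of this component under $\deg\otimes 1$ is $\pm e_{i}$.
Hence $N'=H^{4}(X)\otimes H^{1}(E)$.
Since $H^{5}(X)=0$, Lemma \ref{l1} gives $K^{3}(X\times E)\cong K^{2}(X)$, which is zero because $\psi^{2}$ is universal.
\end{proof}

\section{Unramified classes on a conic bundle and on a $3$-fold of Kummer type}
We use the following functions:
\begin{gather*}
\varepsilon(x)=\frac{x}{3(x-1)^{2}},\qquad f(x)=1+\varepsilon(x)=\frac{3x^{2}-5x+3}{3(x-1)^{2}},\\
R(x,y)=f(y)-\tfrac{1}{4}\varepsilon(x)\varepsilon(y)^{2}=\left(1+\tfrac{1}{2}\varepsilon(y)\right)^{2}-f(x)\left(\tfrac{1}{2}\varepsilon(y)\right)^{2},\\
\varphi_{\pm}(t)=t^{2}\pm t-1,\qquad \varphi=\varphi_{+}\varphi_{-}=t^{4}-3t^{2}+1,\qquad h(t)=\varphi(t)(t^{4}+1).
\end{gather*}
The polynomial $h$ is even and has simple roots.
Let $Y^{\circ}$ be the smooth affine $4$-fold given by
\begin{equation}\label{e1}
h(t)R(x,y)=yf(y)z_{2}^{2}-xz_{1}^{2}
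\end{equation}
over the open set where $x,y,x-1,y-1,f(y),h(t),R(x,y)$ are invertible.
It carries the involution $\iota\colon t\mapsto -t$.
We let $Y$ be a smooth projective $\iota$-equivariant compactification of $Y^{\circ}$ over $\Q$.

Let $C$ and $D$ be the smooth projective double covers of $\P^{1}$ given by $\sqrt{h(t)}$ and $\sqrt{xf(x)}$. They have genus $3$ and $1$.
On $M=C\times D\times D$ we have functions $t,x,y,a_{0},a_{1},a_{2}$ with
\[
a_{0}^{2}=h(t),\qquad a_{1}^{2}=xf(x),\qquad a_{2}^{2}=yf(y).
\]
Let $\tau$ be the involution changing the signs of all three $a_{i}$. Let $\widetilde{M}$ be the blow-up of $M$ at the fixed points of $\tau$, and put $T=\widetilde{M}/\tau$.
The $\tau$-invariant functions
\[
z_{1}=\frac{a_{0}a_{1}\varepsilon(y)}{2x},\qquad z_{2}=\frac{a_{0}}{a_{2}}\left(1+\tfrac{1}{2}\varepsilon(y)\right)
\]
satisfy \eqref{e1}, by the second expression for $R$.
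They define a rational map $T\dashrightarrow Y^{\circ}$ compatible with $t,x,y$.

\begin{lem}\label{l5}
The symbols $u_{\pm}=(\varphi_{\pm}(t),x,y)$ are unramified on $Y$ and on $T$.
\end{lem}
\begin{proof}
Let $F$ be the completion of $\C(Y)$ or of $\C(T)$ along a prime divisor, with valuation $\ord$ and residue field $\kappa$.
Equation \eqref{e1} has a solution in $F$.
We repeatedly use Tsen's theorem: a symbol $(a,b)$ is zero if $a,b$ are algebraically dependent over $\C$.

A unit with residue in $\C$ is a square in $F$.
So we may assume that each of $x,y$ either has non-zero valuation or has transcendental residue.
Then $\varepsilon(x),\varepsilon(y)$ are integral and $f(y)$ is a unit.

Suppose that $\ord(x)\neq 0$ or $\ord(y)\neq 0$.
Since $\varepsilon$ vanishes at $0$ and $\infty$, the unit $R/f(y)$ has residue $1$ and is a square.
By \eqref{e1}, the form $\langle h,xf(y),y\rangle$ is isotropic over $F$, that is, $(hxf(y),hy)=0$.
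We multiply by $(\varphi_{\pm})$ and use $(\varphi_{\pm},h)=(f(y),y)=0$. This gives $u_{\pm}=0$ over $F$.

Suppose that $\ord(x)=\ord(y)=0$.
The residue of $u_{\pm}$ is $\ord(\varphi_{\pm})\cdot(\bar{x},\bar{y})$.
We may assume that $\ord(\varphi_{\pm})$ is odd and that $\bar{x},\bar{y}$ are algebraically independent, so $R$ is a unit.
As $\varphi_{\pm}$ has even degree, $t$ specializes to one of its roots. This is a simple root of $h$, so $\ord(h)$ is odd.
The right side of \eqref{e1} then has odd valuation, which forces $\bar{x}$ and $\bar{y}f(\bar{y})$ to agree modulo squares in $\kappa$.
Hence $(\bar{x},\bar{y})=(\bar{y}f(\bar{y}),\bar{y})=0$.
\end{proof}

We put $u=u_{+}+u_{-}=(\varphi(t),x,y)$.
Let $E$ be any complex elliptic curve.
Extend the $3$-adic valuation to $\C$, and write $E$ in Legendre form $e^{2}=r(r-1)(r-\lambda)$.
Replacing $\lambda$ by $1/\lambda$ or $1-\lambda$ if necessary, we may assume that $\lambda$ is integral and that its residue $\bar{\lambda}$ is not $1$.
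The class $(r)$ is unramified on $E$, so it is the reduction modulo $2$ of some $\gamma\in H^{1}(E)$.

\begin{lem}\label{l6}
The class $u\cup(r)$ is non-zero in $H^{4}(\C(M\times E),\Q/\Z)$.
\end{lem}
\begin{proof}
Let $\kappa_{0}$ be the residue field of the valuation on $\C$, and let $F$ be the henselization of $\C(t,x,y,r)$ for the Gauss valuation.
Modulo $3$ we have
\[
\varphi(t)\equiv t^{4}+1,\qquad h(t)\equiv(t^{4}+1)^{2},\qquad x(3x^{2}-5x+3)\equiv x^{2}.
\]
By Hensel's lemma, $h(t)$, $xf(x)$ and $yf(y)$ are squares in $F$.
Thus $\C(M\times E)$ embeds in $F'=F(e)$.
The residue field of $F'$ is $\kappa_{1}(t,x,y)$, where
\[
\kappa_{1}=\kappa_{0}\Bigl(r,\sqrt{r(r-1)(r-\bar{\lambda})}\Bigr).
\]
The value group of $F'$ is divisible, so its inertia group is pro-$3$. Hence $F'$ has the same $2$-primary Galois cohomology as its residue field.
Our class corresponds to $(t^{4}+1,x,y,r)$.
Taking residues successively at $y=0$, at $x=0$ and at a root of the separable polynomial $t^{4}+1$, we obtain $(r)\in H^{1}(\kappa_{1},\Q_{2}/\Z_{2})$.
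This is non-zero, since neither $r$ nor $(r-1)(r-\bar{\lambda})$ is a square in $\kappa_{0}(r)$.
\end{proof}

The following lemma replaces the vanishing of the odd cohomology of Kummer varieties used in \cite{D}.

\begin{lem}\label{l7}
Every class in $H^{3}(T,\Q/\Z)$ vanishes in $H^{3}(\C(M),\Q/\Z)$.
\end{lem}
\begin{proof}
We have $H^{3}(\widetilde{M},\Q/\Z)=H^{3}(M,\Q/\Z)$. The K\"unneth summands containing the $H^{2}$ of one of the three curves vanish at the generic point.
It is therefore enough to show that $H_{1}(C)\otimes H_{1}(D)\otimes H_{1}(D)\subset H_{3}(\widetilde{M})$ maps to zero in $H_{3}(T)$.

The first homology of a double cover of $\P^{1}$ is generated by the circles lying over embedded arcs that join two branch points.
We choose arcs that are straight near their ends.
A product of three such circles is a $\tau$-stable torus through eight fixed points. Near each of them it looks like $\mathbb{R}^{3}\subset\C^{3}$, with $\tau=-1$.
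Its strict transform $\Sigma\subset\widetilde{M}$ is its real blow-up at these points, that is, its connected sum with eight copies of $\mathbb{RP}^{3}$.
So $\Sigma$ is orientable and represents the given class up to sign.
The involution $\tau$ acts on $\Sigma$ as a reflection along the eight exceptional copies of $\mathbb{RP}^{2}$, and freely elsewhere.
Hence $\Sigma/\tau$ is a connected $3$-manifold with non-empty boundary, and $H_{3}(\Sigma/\tau)=0$.
The map $\Sigma\rightarrow T$ factors through $\Sigma/\tau$, which completes the proof.
\end{proof}

\begin{prop}\label{p1}
For $X=T$ and for $X=Y$, the class $u\cup(r)$ does not lie in the image of $H^{4}(X\times E,\Q/\Z)\rightarrow H^{4}_{\nr}(X\times E,\Q/\Z)$.
\end{prop}
\begin{proof}
The group $H^{4}(T\times E,\Q/\Z)$ is the sum of the groups $H^{4-j}(T,\Q/\Z)\otimes H^{j}(E)$.
The summand with $j=0$ vanishes over an affine open subset of the $3$-fold $T$, and the one with $j=2$ vanishes off $T\times\{0\}$.
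The one with $j=1$ vanishes over $\C(M\times E)$ by Lemma \ref{l7}.
The assertion for $T$ now follows from Lemma \ref{l6}.

Suppose that $u\cup(r)$ comes from $\theta\in H^{4}(Y\times E,\Q/\Z)$.
By \cite{BO}, the two classes agree Zariski locally on $Y^{\circ}\times E$.
Choose a birational morphism $T'\rightarrow T$, with $T'$ smooth and projective, which resolves $T\dashrightarrow Y$.
Pull $\theta$ back to $T'\times E$ and push it forward to $T\times E$.
The generic point of $T$ maps into $Y^{\circ}$, so the resulting class represents $u\cup(r)$. This contradicts the assertion for $T$.
\end{proof}

\section{The Abel-Jacobi map on unirational varieties}
Let $b$ denote the Bockstein homomorphism from cohomology with $\Z/2$ or $\Q/\Z$ coefficients to integral cohomology.
We call an open subset {\it large} if its complement has codimension at least $2$.
The next two lemmas are concrete forms of arguments in \cite[Section 3]{CTV} and \cite{Sc2}.

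\begin{lem}\label{l8}
Let $X$ be smooth and projective. Every class in $H^{3}_{\nr}(X,\Z/2)$ is represented by a class $w\in H^{3}(U,\Z/2)$ on a large open subset $U$.
There is $\alpha\in H^{4}(X)$ with $\alpha|_{U}=b(w)$, and $2\alpha$ is algebraic.
\end{lem}
\begin{proof}
The class is represented on the complement of a divisor.
After removing a closed subset of codimension $2$, the divisor is smooth and the residue along it is zero. The Gysin sequence then gives $w$.
Put $Z=X-U$, and let $Z^{\circ}$ be the smooth locus of its codimension $2$ part.
The obstruction to extending $b(w)$ to $X$ is a $2$-torsion element of $H^{5}_{Z}(X)$.
By purity this group injects into $H^{1}(Z^{\circ})$, which is torsion-free.
So $\alpha$ exists, and $2\alpha$ is algebraic because it vanishes on $U$.
\end{proof}

\begin{lem}\label{l9}
Let $V$ be smooth and projective, with $CH_{0}(V)$ supported in dimension at most $3$.
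Let $U\subset V$ be large, and let $w\in H^{4}(U,\Q/\Z)$ and $\xi\in H^{5}(V)$ satisfy $\xi|_{U}=b(w)$.
If $\xi\in N^{2}H^{5}(V)+\tors$, then $w$ agrees at the generic point with a class of $H^{4}(V,\Q/\Z)$.
\end{lem}
\begin{proof}
Every torsion class is a Bockstein, so $\xi-b(\theta)\in N^{2}$ for some $\theta\in H^{4}(V,\Q/\Z)$.
On a smaller large open subset $U'$ we have $b(w-\theta)=0$. Hence $w-\theta$ lifts to $H^{4}(U',\Q)$.
The lift is unramified on $V$, and $H^{4}_{\nr}(V,\Q)=0$ by \cite[Proposition 3.3 (i)]{CTV}.
So $w-\theta$ vanishes at the generic point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
We first check the geometric assertions.
The substitution $x=yf(y)\zeta^{2}$ turns the right side of \eqref{e1} into $yf(y)(z_{2}-\zeta z_{1})(z_{2}+\zeta z_{1})$.
Thus $Y$ is dominated by a rational variety with coordinates $t,y,\zeta,z_{2}-\zeta z_{1}$.

Let $\mu\colon\widetilde{W}\rightarrow Y\times E$ be the blow-up of the fixed locus of $(\iota,-1)$, and let $\rho\colon \widetilde{W}\rightarrow W$ be the quotient.
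The fixed locus in $\widetilde{W}$ is a smooth divisor, so $W$ is smooth.
Write $E$ over $k$ as $v^{2}=G(s)$, and put $h(t)=h_{0}(t^{2})$ and $m=tv$.
Then $W$ is birational over $k$ to
\[
h_{0}\left(m^{2}/G(s)\right)R(x,y)=yf(y)z_{2}^{2}-xz_{1}^{2}.
\]
The same substitution shows that $W$ is unirational over $k$.

The group $CH_{0}(T)$ is supported on a surface.
Indeed, $CH_{0}(\widetilde{M})=CH_{0}(M)$ is generated by cycles supported on three fixed surfaces and by exterior products of three $0$-cycles of degree zero.
These products span a divisible group on which $\tau$ acts by $-1$, so their images in $CH_{0}(T)$ vanish.
Hence $CH_{0}$ is supported in dimension at most $3$ on each of $T\times E$, $Y\times E$ and $W$. In particular, $\widetilde{\psi}^{3}$ is universal on them by \cite[Theorem 1.1]{S}.

Now let $X$ be $T$ or $Y$, and let $(U,w,\alpha)$ be any data as in Lemma \ref{l8} for the class $u$, which is unramified by Lemma \ref{l5}.
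On the large open subset $U\times E$ we have $\alpha\otimes\gamma=b(w\cup\gamma)$, and $w\cup\gamma$ represents $u\cup(r)$.
Lemma \ref{l9} and Proposition \ref{p1} give
\begin{equation}\label{e2}
\alpha\otimes\gamma\notin N^{2}H^{5}(X\times E)+\tors.
\end{equation}
On the other hand, $2\alpha\otimes\gamma\in N^{2}$ because $2\alpha$ is algebraic.
For $X=T$, this proves $K^{3}(T\times E)\neq 0$.

For $X=Y$, apply Lemma \ref{l8} to $u_{+}$ to obtain $(U_{+},w_{+},\alpha_{+})$.
Since $\iota^{*}u_{+}=u_{-}$, we may take
\[
U=U_{+}\cap\iota(U_{+}),\qquad w=w_{+}-\iota^{*}w_{+},\qquad \alpha=\alpha_{+}-\iota^{*}\alpha_{+}
\]
in \eqref{e2}. Consider the class
\[
\eta=\rho_{*}\mu^{*}(\alpha_{+}\otimes\gamma)\in H^{5}(W).
\]
The class $\mu^{*}(2\alpha_{+}\otimes\gamma)$ is the product of a codimension $2$ cycle class with a class of degree $1$, so $2\eta\in N^{2}$.
As $-1$ acts on $\gamma$ by a sign, we have, modulo torsion,
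\[
\mu_{*}\rho^{*}\eta=\alpha_{+}\otimes\gamma+(\iota,-1)^{*}(\alpha_{+}\otimes\gamma)=\alpha\otimes\gamma.
\]
Both $\rho^{*}$ and $\mu_{*}$ preserve $N^{2}$, because $\rho$ is finite and $\mu$ is birational.
By \eqref{e2}, we conclude that $\eta\notin N^{2}H^{5}(W)+\tors$.
Thus $\eta$ defines an element of order $2$ in $K^{3}(W)$.
\end{proof}

\begin{rem}
By \eqref{e2}, the class $\alpha$ on $Y$ is not algebraic modulo torsion. So the question on $\overline{Z}^{4}$ of rationally connected varieties recalled in \cite[Section 4]{S} has a negative answer for $Y$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cC}]
Clearly (i) implies (ii).
Suppose that (iii) fails, so that $3\leq p\leq d-2$.
Take $W$ and $\eta$ as above with $k=\Q$.
On $V=W\times\P^{d-5}$, consider $\xi=\eta\otimes H^{p-3}$, where $H$ is the hyperplane class.
We have $2\xi\in N^{p-1}$.
If $\xi$ were in $N^{p-1}+\tors$, we could restrict it to $W\times\P^{p-3}$ for a general linear subspace and push it forward to $W$. This would give $\eta\in N^{2}+\tors$.
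So $K^{p}(V)\neq 0$, and (ii) fails.

To see that (iii) implies (i), only $p=d-1$ has to be considered.
Let $V$ be rationally connected.
Hu and Wu \cite{HW} prove that the cycle map $L_{1}H_{i}(V)\rightarrow H_{i}(V,\Z)$ from Lawson homology is an isomorphism for all $i\geq 2$ (see also \cite{TX} for related results).
The image of $L_{1}H_{3}(V)$ consists of classes supported on surfaces, so $N^{d-2}H^{2d-3}(V)=H^{2d-3}(V)$ and $K^{d-1}(V)=0$.
Since $CH_{0}(V)=\Z$, the map $\psi^{d-1}$ is universal by \cite[Corollary 2.3]{S}.
\end{proof}

\begin{rem}
The same argument applied to $T\times E\times\P^{d-4}$ gives $d$-folds over $\Q$ on which $\psi^{p}$ fails to be universal for all $3\leq p\leq d-1$.
\end{rem}

\end{document}
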